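\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{Modularity of $p$-adic Galois representations with slowly growing ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We weaken the hypothesis of finite ramification in the modularity theorem for odd, irreducible, regular de Rham representations of $G_\Q$ of dimension 2. It is enough that the product of the primes ramified modulo $p^n$ be $O(n)$. The prime $p$, the coefficient field and the residual representation are arbitrary.

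\section*{Modularity theorem}

Let $K$ be a finite extension of $\Q_p$ with ring of integers $\cO$, let
$$\rho:G_\Q\rightarrow GL_2(\cO)$$
be continuous, and let $\rho_n$ be its reduction mod $p^n$. Khare [K] reproved a case of the theorem of Wiles and Taylor ([W], [TW]) by making each $\rho_n$ modular at an auxiliary level and then removing the auxiliary primes. His Theorem 1 concerns $p>5$, unramified $K$, and semistable $\rho$ of weight 2 whose reduction is modular with absolutely irreducible ${\rm Ad}^0$. It requires $\rho$ to ramify at finitely many primes, none of them $\pm1$ mod $p$. Almost all these hypotheses have since been removed, and the odd, regular case of the Fontaine--Mazur conjecture is known:

\begin{quote}
(FM) {\it If $\rho$ is odd, irreducible over $K$, de Rham at $p$ with distinct Hodge--Tate weights, and ramified at finitely many primes, then a Tate twist of $\rho$ arises from a newform of weight at least 2.}
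\end{quote}

For $p\geq5$ this was completed by Pan [P], after work of Skinner--Wiles, Kisin, Emerton, Khare--Wintenberger, Pa\v{s}k\=unas and Hu--Tan. After further work of Tung, the last cases for $p=3$ and $p=2$ are in the preprints [Z] and [O]. We depend on these two preprints only for those two primes.

Finite ramification cannot simply be deleted from (FM), as the constructions of Ramakrishna [R1] and Khare--Larsen--Ramakrishna [KLR] show. Khare and Rajan [KRj] proved that the ramified primes always have density zero. We measure ramification in another way. Put
$$N_n=\hbox{the product of the primes $\ell\neq p$ that ramify in $\rho_n$}.$$
The hypothesis in [K] and in (FM) is that $N_n$ is bounded. We replace it by a condition on the growth of $N_n$.

\begin{theorem}
Let $p$ be any prime and $\rho:G_\Q\rightarrow GL_2(\cO)$ a continuous representation. Suppose that:
\begin{itemize}
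\item $\rho$ is odd and irreducible over $K$,
\item $\rho$ is de Rham at $p$ with distinct Hodge--Tate weights,
\item $N_n=O(n)$, or more generally $N_n=o(n\log n/\log\log n)$.
\end{itemize}
Then a Tate twist of $\rho$ arises from a newform. In particular $N_n$ is bounded.
\end{theorem}

This follows from a result in which nothing is assumed about the ramification. Let $\varepsilon$ be the $p$-adic cyclotomic character. A Tate twist does not change $N_n$, so we suppose from now on that $\rho$ has the Hodge--Tate weights of $1\oplus\varepsilon^{k-1}$, with $k\geq2$. Let $s_n$ be the number of prime factors of $N_n$.

\begin{theorem}
Let $\rho$ satisfy the first two hypotheses of Theorem 1. There are positive integers $c$ and $M$, with every prime factor of $M$ dividing $pN_2$, such that the following hold for all $n\geq2$.
\begin{itemize}
\item[(i)] Let $\T_n$ be the ring generated by the operators $T_r,\langle r\rangle$, for primes $r\nmid pN_n$, on $S_k(\Gamma_1(M)\cap\Gamma_0(N_n))$. If $a=n-c(1+s_n)$ is positive, there is a homomorphism $\T_n\rightarrow\cO/p^a$ with
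$$T_r\mapsto\tr\rho_a(\Frob_r),\qquad r^{k-1}\langle r\rangle\mapsto\det\rho_a(\Frob_r).$$
\item[(ii)] If a prime $q\neq p$ ramifies in $\rho$ but not in $\rho_n$, then $n\leq cN_n\log q$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}

1. We use (FM), and do not reprove it. What is added is that an infinitely ramified $\rho$ cannot acquire its ramification slowly. We know of no earlier result of this kind. We do not determine the optimal growth condition: see the end of the note.

2. The division of the proof into a lifting step and a level lowering step is that of [K]. Step 1 is a version of Ramakrishna's method [R] in the relative form due to Fakhruddin, Khare and Patrikis [FKP]. Step 2 combines Mazur's principle, in the cohomological form of [J], with an argument of Boston, Lenstra and Ribet [BLR]. Since nothing is assumed mod $p$, both steps lose precision. The point is to bound the loss while the set of ramified primes grows. The final comparison with the Ramanujan bound is of the kind used for Frey curves in Section 4 of [S1].

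\section*{Proof}

We first describe $\rho$ at a prime $\ell\nmid pN_2$. Write $G_\ell$ for a decomposition group, $\Frob_\ell$ for an arithmetic Frobenius, and $\tau_\ell$ for a generator of the pro-$p$ quotient of inertia. The image of inertia is pro-$p$, so it is generated by $\rho(\tau_\ell)$. This matrix is conjugate to its $\ell$-th power and is 1 mod $p^2$, so it is unipotent. Hence $\det\rho$ is finitely ramified, and $\det\rho=\psi\varepsilon^{k-1}$ with $\psi$ of finite order.

Call $r:G_\ell\rightarrow GL_2(\cO)$ {\it special} if it is an unramified twist of an extension of $1$ by $\varepsilon$. Equivalently, inertia acts through its pro-$p$ quotient and, for some $\lambda\in\cO^\times$,
\begin{equation}\label{special}
\begin{gathered}
r(\Frob_\ell)=\lambda(1+X),\qquad r(\tau_\ell)=1+Y,\\
{\rm rank}\,(X|Y)\leq1,\qquad \tr X=\ell-1,\qquad \tr Y=0.
\end{gathered}
\end{equation}
Here $(X|Y)$ is a $2\times4$ matrix. If $\rho$ ramifies at $\ell\nmid pN_2$ then it is special there, and therefore
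\begin{equation}\label{trace}
(\tr\rho(\Frob_\ell))^2=\psi(\ell)\ell^{k-2}(\ell+1)^2.
\end{equation}

Let $M$ be the product, over the primes dividing $pN_2$, of the conductors of the Weil--Deligne representations of $\rho$. Multiply it by a power of $p$ if necessary so that $M\geq5$. If $\rho$ is finitely ramified, both theorems follow from (FM) and local-global compatibility ([C], [Sa]). {\it So we assume that $\rho$ is infinitely ramified.}

Take a ramified prime not dividing $pN_2$, and let $\sigma$ be a positive power of its Frobenius with $\psi(\sigma)=1$. Then $u=\varepsilon(\sigma)$ is an integer greater than 1, and
$$\rho(\sigma)=\lambda_\sigma(1+X_\sigma),\qquad {\rm rank}\,X_\sigma=1,\qquad \tr X_\sigma=u-1,\qquad\lambda_\sigma^2=u^{k-2}.$$
Let $\Delta_n$ be the open normal subgroup of those $g\in G_\Q$ with
$$\rho_n(g)=1,\qquad\psi(g)=1,\qquad\varepsilon(g)\in1+2(u-1)p^n\Z_p.$$
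Given $n$, a prime $q\nmid pN_n$ is {\it auxiliary} if $\Frob_q\in\Delta_n\sigma$ for some choice of $G_q$, which we then fix.

Being odd and irreducible, $\rho$ is absolutely irreducible. We are free to enlarge $K$ once and for all. The letter $c$ denotes a positive integer that depends only on $\rho$ and these fixed choices, and may change from line to line.

\subsection*{Step 1}

In this step we approximate $\rho$ by a newform whose level involves, besides $M$ and $N_n$, only $O(1+s_n)$ auxiliary primes.

Let $V$ be the trace zero matrices in $M_2(\cO)$ with the adjoint action of $\rho$, and let $V^*={\rm Hom}_{\Z_p}(V,\Z_p(1))$. A subscript $j$ denotes reduction mod $p^j$. We define two surjective $\cO$-linear forms. The form $\alpha:V\rightarrow\cO$ is $A\mapsto\tr(AX_\sigma)$, divided by a generator of its image. Let $Y_\sigma$ generate the module of nilpotent matrices in $M_2(\cO)$ whose image lies in the line $X_\sigma K^2$. Restriction to $\cO Y_\sigma$ gives, after a choice of basis, the form $\beta:V^*\rightarrow\cO$.

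\begin{lemma}
Let $(U,\gamma)$ be $(V,\alpha)$ or $(V^*,\beta)$, and let $j\leq n$. Then $|H^0(G_\Q,U_j)|\leq p^c$. If $\phi:G_\Q\rightarrow U_j$ is a cocycle and $p^a\gamma(\phi(\Delta_n))=0$, then $p^{a+c}$ kills the class of $\phi$.
\end{lemma}

\pf The image of $\rho$ is irreducible and contains a non-trivial unipotent element. So the Zariski closure of each of its open subgroups contains $SL_2$, and $U[1/p]$ is irreducible under every open subgroup of $G_\Q$. This gives the first assertion.

Let $\Gamma$ be the image of $\rho\oplus\varepsilon$. It is a compact $p$-adic Lie group with reductive Lie algebra. For this Lie algebra $U[1/p]$ is semisimple without invariants, so its Lie algebra cohomology vanishes. By Lazard's comparison theorem [L], the finitely generated modules $H^i(\Gamma,U)$ are finite. Thus $H^1(\Gamma,U_j)$ has bounded order, and so has its subgroup $H^1(G_\Q/\Delta_n,U_j)$, which is the kernel of restriction to $\Delta_n$.

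On $\Delta_n$ the cocycle $\phi$ is an equivariant homomorphism, so $p^a\phi(\Delta_n)$ is killed by all translates of $\gamma$. These span a submodule of finite index in ${\rm Hom}_\cO(U,\cO)$. Hence $p^{a+c}\phi(\Delta_n)=0$, and the lemma follows.\done

We now set up local conditions, depending on an integer $m\geq2$ to be fixed in Lemma 3. Put $d_p=4$, $d_\infty=2$, and $d_v=3$ for the other places. Let $S$ be the set of places dividing $pN_n\infty$.

\begin{lemma}
Suppose that $n$ is large in terms of $\rho$ and $m$, and that $N_{n-2m}=N_n$. Let $v$ be in $S$ or auxiliary. There are a closed set $\cC_v$ of representations $G_v\rightarrow GL_2(\cO)$ of determinant $\det\rho$, and a free $\cO/p^m$-submodule $Z_v\subset Z^1(G_v,V_m)$ of rank $d_v$ containing the coboundaries, with the following properties.
\begin{itemize}
\item[(a)] Some $\rho_v\in\cC_v$ lifts $\rho_n|_{G_v}$.
\item[(b)] If $r\in\cC_v$ is congruent to $\rho$ mod $p^{n-m}$, and $z\in Z_v$, $j\geq n-m$, then $(1+p^jz)r$ mod $p^{j+m}$ lifts to $\cC_v$.
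\item[(c)] For finite $v$, the members of $\cC_v$ have conductor dividing $M$ if $v\mid pN_2$, and are special otherwise. Those of $\cC_p$ are de Rham with the weights of $\rho$.
\item[(d)] For auxiliary $q$, the module $Z_q$ is spanned by the unramified cocycles $z$ with $\alpha(z(\Frob_q))=0$, together with a cocycle sending $\tau_q$ to $Y_\sigma$.
\end{itemize}
\end{lemma}

\pf Use the values on a finite set of topological generators of $G_v$ as coordinates. In each case $\cC_v$ will be stable under conjugation, and near $\rho_v$ it will be a $K$-analytic submanifold of dimension $d_v$. Its tangent space at $\rho_v$ is then a space of cocycles containing the coboundaries. We let $Z_v$ be the reduction mod $p^m$ of the lattice of integral cocycles in that space. This lattice is saturated, so $Z_v$ is free of rank $d_v$.

Suppose first that $v\mid pN_2\infty$, and take $\rho_v=\rho|_{G_v}$. At infinity take all odd representations. At a finite place take the lifts of the residual representation with the same determinant and inertial type as $\rho_v$, potentially semistable with the same weights if $v=p$. Require the monodromy operator to vanish if that of $\rho_v$ does. The space so defined is smooth of dimension $d_v$ at $\rho_v$. Indeed potentially unramified and potentially crystalline lifting spaces are smooth, and a 2-dimensional Weil--Deligne representation with non-zero monodromy is generic, hence gives a smooth point. See Section 1.3 of [BLGGT], Section 3.3 of [Ki], and Section 1.2 of [A].

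Near $\rho_v$ the manifold is the graph of an analytic map from the tangent lattice to a complementary lattice. In a small enough neighbourhood this map multiplies distances by at most $|p^m|$. This gives (b) for large $n$. Only a fixed finite set of places is involved.

For the other places, which vary with $n$, we argue directly. If $v\in S$ take $\rho_v=\rho|_{G_v}$. If $v=q$ is auxiliary, define $\rho_q$ by (\ref{special}) with
$$\lambda=\lambda_\sigma(q/u)^{(k-2)/2},\qquad X=\frac{q-1}{u-1}X_\sigma,\qquad Y=0.$$
By the definition of $\Delta_n$ it lifts $\rho_n|_{G_q}$ and has the right determinant. In both cases let $\cC_v$ consist of all special representations with the same $\lambda$ as $\rho_v$.

Let $\delta\in\cO$ be a greatest common divisor of the entries of the matrix $(X|Y)$ of $\rho_v$. Then $\delta$ divides $p^{n-2m}$. For $v\in S$ this holds because $v$ ramifies in $\rho_{n-2m}$, and for auxiliary $v$ because $\delta$ divides $u-1$. Consider the $\cO$-scheme of matrices $(X'|Y')$ of rank exactly one with $\tr X'=(v-1)/\delta$ and $\tr Y'=0$. Sending a matrix to its image identifies it with an open subscheme of an affine plane bundle over ${\bf P}^1$. So it is smooth of relative dimension 3, and $\delta^{-1}(X|Y)$ is an $\cO$-point of it.

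A representation $r$ as in (b) gives a point congruent to this one mod $p^m$. Twisting by $1+p^jz$ moves that point by $p^j/\delta$ times a tangent vector. As $p^m$ divides $p^j/\delta$, the result is a point mod $p^{j+m}/\delta$, and it lifts by Hensel's lemma. This proves (b).

Finally, at $\rho_q$ the tangent space is the direct sum of the directions with $Y=0$ and constant trace of Frobenius, and the direction with $X$ constant and $Y\in KY_\sigma$. The lattice of integral cocycles splits in the same way, which gives (d).\done

Let $Q$ be a finite set of auxiliary primes, $T=S\cup Q$, and $G_T$ the Galois group of the maximal extension of $\Q$ unramified outside $T$. Let $L_v$ be the image of $Z_v$ in $H^1(G_v,V_m)$. The $L_v$ for $v\in T$ define a Selmer group $\Sel\subset H^1(G_T,V_m)$, and their annihilators define a dual Selmer group $D\subset H^1(G_T,V_m^*)$. We use the formula of Wiles (Proposition 1.6 of [W]; see Section 2.3 of [DDT] for all $p$):
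\begin{equation}\label{wiles}
\frac{|\Sel|}{|D|}=\frac{|H^0(G_\Q,V_m)|}{|H^0(G_\Q,V_m^*)|}\prod_{v\in T}\frac{|L_v|}{|H^0(G_v,V_m)|}.
\end{equation}
It holds for any finite module and any local conditions.

\begin{lemma}
There is an $m$, depending only on $\rho$, such that for every large $n$ with $N_{n-2m}=N_n$ one can choose $Q$ with $|Q|\leq c(1+s_n)$ and $p^{m-1}D=0$.
\end{lemma}

\pf Until $m$ is fixed, the constants are independent of $m$, $n$ and $Q$.

We first compare the exponents of $\Sel$ and $D$. For $j\leq m$, the reductions of the $Z_v$ mod $p^j$ define local conditions $L_{v,j}$ for $V_j$, with groups $\Sel_j$ and $D_j$. These reductions are free and contain the coboundaries, so
$$|L_{v,j}|=|H^0(G_v,V_j)|\cdot|\cO/p^j|^{d_v-3}.$$
Since $\sum_v(d_v-3)=0$, formula (\ref{wiles}) and Lemma 1 put $|\Sel_j|/|D_j|$ between $p^{-c}$ and $p^c$.

For $U=V,V^*$ the map $p^{m-j}:U_j\rightarrow U_m$ induces
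$$H^1(G_T,U_j)\rightarrow H^1(G_T,U_m)[p^j],$$
with kernel and cokernel of order at most $p^c$, again by Lemma 1. The preimage of $\Sel$ is $\Sel_j$, because $Z_v[p^j]=p^{m-j}Z_v$. The preimage of $D$ is $D_j$, because $L_v$ maps onto $L_{v,j}$. So $|\Sel[p^j]|/|D[p^j]|$ lies between $p^{-c}$ and $p^c$. Comparing with the case $j=m$ gives
\begin{equation}\label{compare}
|p^jD|\leq p^c|p^j\Sel|\qquad(0\leq j\leq m).
\end{equation}

Suppose that $p^{m-1}D\neq0$. By (\ref{compare}), $p^{m-c}\Sel\neq0$. By Lemma 1 there is a constant $c_1$ such that, provided $m>c_1$, we can find cocycles $\phi$ and $\phi'$ with classes in $\Sel$ and $D$ for which each of the homomorphisms $p^{m-c_1}\alpha\phi$ and $p^{m-c_1}\beta\phi'$ on $\Delta_n$ has image of order at least $p^2$. We have $\phi(h\sigma)=\phi(h)+\phi(\sigma)$ for $h\in\Delta_n$, and likewise for $\phi'$. Two cosets of subgroups of index at least 4 do not cover a group. So by the Chebotarev theorem there is an auxiliary $q\notin T$ with
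$$p^{m-c_1}\alpha(\phi(\Frob_q))\neq0,\qquad p^{m-c_1}\beta(\phi'(\Frob_q))\neq0.$$

Let $D'$ be the dual Selmer group for $T\cup\{q\}$. Let $\Sel^-$ and $D^+$ be the groups obtained by imposing instead, at $q$, the intersection of $L_q$ with the unramified classes. By Lemma 2(d) this intersection has index $|\cO/p^m|$ in the unramified classes, and $\Sel^-$ is the kernel of the $\cO$-linear map $x\mapsto\alpha(x(\Frob_q))$ on $\Sel$. So (\ref{wiles}) gives
$$[D^+:D]=\frac{|\cO/p^m|}{[\Sel:\Sel^-]}\leq|\cO/p|^{c_1}.$$
The local pairing of an unramified class $x$ with a class $z$ is, up to a unit, the value of $x(\Frob_q)$ on $z(\tau_q)$. Thus $D\cap D'$ is the kernel of $x\mapsto\beta(x(\Frob_q))$ on $D$, and has index at least $|\cO/p|^{m-c_1}$ in $D$. As $D'\subset D^+$, we get
$$|D'|\leq|D\cap D'|\cdot[D^+:D]\leq|D|\cdot|\cO/p|^{2c_1-m}.$$

Now fix $m=2c_1+1$. Start from $Q=\emptyset$ and add primes in this way. Each one divides $|D|$ by at least $p$, so we reach $p^{m-1}D=0$ in at most $\log_p|H^1(G_S,V_m^*)|$ steps. A class in $H^1(G_S,V_m^*)$ is determined by its values on the $\tau_\ell$ with $\ell\mid N_n/N_m$, up to the fixed finite group of classes unramified outside $pN_m\infty$. So the number of steps is at most $c(1+s_n)$.\done

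\begin{prop}
For $m$, $n$ and $Q$ as in Lemma 3 there is a newform $f$ of weight $k$, character $\psi$ and level dividing $M(N_n/N_2)\prod_{q\in Q}q$ whose Galois representation has a model over $\cO$ congruent to $\rho$ mod $p^{n-m}$.
\end{prop}

\pf Consider pairs $(e,(b_v)_{v\in T})$, where $e$ is a 2-cocycle of $G_T$ in $V_m$ and $b_v$ is a 1-cochain of $G_v$ with $db_v=e|_{G_v}$. Let ${\cal H}$ be the group of such pairs modulo those of the form $(dw,(w|_{G_v}+z_v))$, where $w$ is a global 1-cochain and $z_v\in Z_v$. Thus ${\cal H}$ is the quotient of the compactly supported group $H^2_c(G_T,V_m)$ by the image of $\bigoplus L_v$. Poitou--Tate duality identifies $H^2_c(G_T,V_m)$ with the dual of $H^1(G_T,V_m^*)$, compatibly with local duality (Chapter 5 of [N]). So ${\cal H}$ is dual to $D$, and $p^{m-1}{\cal H}=0$.

Let $j\geq n$, and let $r:G_T\rightarrow GL_2(\cO/p^j)$ have determinant $\det\rho$ and be congruent to $\rho$ mod $p^{n-m}$. Suppose that $r|_{G_v}$ lifts to $r_v\in\cC_v$ for each $v\in T$. By Lemma 2(a), $r=\rho_n$ is an example. Choose a continuous function $\tilde r:G_T\rightarrow GL_2(\cO/p^{j+m})$ lifting $r$, of determinant $\det\rho$. The equations
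$$\tilde r(g)\tilde r(h)=(1+p^je(g,h))\tilde r(gh),\qquad\tilde r|_{G_v}=(1+p^jb_v)r_v$$
define a pair as above. So $p^{m-1}e=dw$ and $p^{m-1}b_v=w|_{G_v}+z_v$ for some $w$ and $z_v\in Z_v$. Then
$$r'=(1-p^{j-m+1}w)\tilde r\ \bmod p^{j+1}$$
is a homomorphism, and is congruent to $r$ mod $p^{j-m+1}$. Its restriction to $G_v$ is $(1+p^{j-m+1}z_v)r_v$, which lifts to $\cC_v$ by Lemma 2(b).

Repeating this we get a convergent sequence. Its limit $\rho':G_T\rightarrow GL_2(\cO)$ is congruent to $\rho$ mod $p^{n-m}$, and $\rho'|_{G_v}\in\cC_v$ for $v\in T$. It is odd. For large $n$ it is irreducible, since the condition that the image span $M_2(K)$ is open. By (FM) it arises from a newform, whose level is bounded by Lemma 2(c) and local-global compatibility.\done

\subsection*{Step 2}

We have no useful bound on the size of the primes of $Q$, so they must be removed from the level. We show that each of them costs a bounded amount of precision.

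Keep $n$, $Q$ and $T$ as above and put $\nu=n-m$. For squarefree $L$ prime to $pM$, let $\cY_L$ be the open modular curve of level $\Gamma_1(M)\cap\Gamma_0(L)$. Let $\cF$ be the $(k-2)$-th symmetric power of the relative $H^1$, with coefficients in $\cO$, of the universal elliptic curve. Put
$$H^i(L)=H^i(\cY_{L,\overline\Q},\cF/p^\nu).$$
We use the model for which the geometric Frobenius $F_r=\Frob_r^{-1}$ satisfies the Eichler--Shimura relation $F_r^2-T_rF_r+r^{k-1}\langle r\rangle=0$.

As the curve is affine, $H^1(L)$ is the reduction mod $p^\nu$ of $H^1(\cY_{L,\overline\Q},\cF)$. The closure of the level group in $SL_2(\Z_p)$ is open and independent of $L$. So if $k>2$, both $H^0(L)$ and the torsion of $H^1(\cY_{L,\overline\Q},\cF)$ are killed by $p^c$. If $k=2$, that torsion is zero and $T_r$ acts on $H^0(L)$ by $r+1$.

When the prime factors of $L$ lie in $T$, let $W(L)\subset H^1(L)$ be the submodule on which $T_r=\tr\rho_\nu(\Frob_r)$ and $\langle r\rangle=\psi(r)$ for all primes $r\notin T$. It is stable under $G_\Q$. Extend the dual representation $\rho^\vee$ linearly to $\cO[G_\Q]$. Its image is an order in $M_2(K)$.

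\begin{lemma}
If $x\in\cO[G_\Q]$ and $\rho^\vee(x)\equiv0$ mod $p^\nu$, then $p^cx$ kills $W(L)$.
\end{lemma}

\pf This is the argument of [BLR], with denominators. Let $t=\tr\rho^\vee$, and let $*$ be the linear anti-involution of $\cO[G_\Q]$ with $g^*=\det\rho^\vee(g)\,g^{-1}$. By the Eichler--Shimura relation and the Chebotarev theorem, $y+y^*=t(y)$ on $W(L)$ for all $y$. The identities that follow are between operators on $W(L)$.

Since $t(xy)\equiv0$ for all $y$, we have $x^*=-x$ and $xy=-y^*x^*=y^*x$. Hence $xyz=y^*z^*x=xzy$, that is, $x\kappa=0$ for $\kappa=yz-zy$. Also $\kappa^*=-\kappa$, so $2\kappa^2=t(\kappa^2)$. Therefore $t(\kappa^2)x=0$. It remains to fix $y$ and $z$ with $t(\kappa^2)\neq0$, which is possible because $\rho^\vee(K[G_\Q])=M_2(K)$.\done

\begin{prop}
Let $q\in Q$ not divide $L$. If $p^a$ kills $W(L)$, then $p^{a+c}$ kills $W(Lq)$.
\end{prop}

\pf We recall the geometry behind Mazur's principle ([DR], [C], [J]). Over $\Z_q$ the curve $\cY_{Lq}$ has a regular model whose special fibre is two copies of $\cY_L$ crossing transversally at the supersingular points. The cusps are \'etale over $\Z_q$ and $\cF$ is tame along them, so they contribute no vanishing cycles.

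Let $E$ be the sum of the stalks of $\cF/p^\nu$ at the supersingular points. On it $F_q^2$ acts as $q^{k-2}\langle q\rangle$. Let $A_1\subset H^1(Lq)$ be the cohomology of the geometric special fibre, and $A_0\subset A_1$ the kernel of restriction to the two components. There are Hecke equivariant exact sequences
$$H^0(L)^2\rightarrow E\rightarrow A_0\rightarrow0,\qquad 0\rightarrow A_0\rightarrow A_1\rightarrow H^1(L)^2\rightarrow0,$$
$$0\rightarrow A_1\rightarrow H^1(Lq)\rightarrow E(-1).$$
By the Picard--Lefschetz formula, $\tau_q-1$ is the composite $H^1(Lq)\rightarrow E(-1)\simeq E\rightarrow A_0$. So the quotient of the inertia invariants of $H^1(Lq)$ by $A_1$ is a Hecke subquotient of $H^0(L)^2$.

Write $W=W(Lq)$. As $\rho_\nu$ is unramified at $q$, Lemma 4 shows that inertia at $q$ acts trivially on $p^cW$. After increasing $c$ we have $p^cW\subset A_1$. For $k>2$ this is because $H^0(L)$ has bounded exponent. For $k=2$ fix $g\in G_\Q$ with $\tr\rho(g)\neq1+\varepsilon(g)$, and choose $r\notin T$ with $\Frob_r\in\Delta_ng$. Then $T_r-r-1$ kills $H^0(L)$, while on $W$ it is multiplication by the fixed non-zero number $\tr\rho(g)-1-\varepsilon(g)$.

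The image of $p^cW$ in $H^1(L)^2$ lies in $W(L)^2$. So $W'=p^{a+c}W$ lies in $A_0$, and is killed by $y=F_q^2-q^{k-2}$. Being stable under $G_\Q$, it is killed by the two-sided ideal generated by $y$. Now
$$\rho^\vee(y)\equiv\rho^\vee(\sigma^{-2})-u^{k-2}\pmod{p^\nu}.$$
The right side is a fixed matrix with the non-zero eigenvalue $u^{k-2}(u^2-1)$. As $M_2(K)$ is simple, the ideal contains an element $y'$ with $\rho^\vee(y')\equiv p^{c'}$ mod $p^\nu$, for a constant $c'$. Lemma 4, applied to $y'-p^{c'}$, shows that $W'$ has bounded exponent.\done

\noindent{\bf Proof of Theorem 2(i):} Suppose first that $n$ is large and $N_{n-2m}=N_n$. Put $L=N_n/N_2$ and $L'=L\prod_{q\in Q}q$. The level group of $\cY_L$ is $\Gamma_1(M)\cap\Gamma_0(N_n)$.

The form $f$ of Proposition 1 gives a primitive eigenvector in $H^1(\cY_{L',\overline\Q},\cF)$ modulo torsion. The torsion has bounded exponent, so $p^{\nu-c}W(L')\neq0$. Apply Proposition 2 once for each prime of $Q$. We get $p^aW(L)\neq0$ for $a=n-c(1+s_n)$, whenever this is positive.

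Let $\T'$ be the tensor product with $\cO$ of the ring generated by the $T_r,\langle r\rangle$, for $r\nmid pN_n$, on all modular forms of weight $k$ on $\Gamma_1(M)\cap\Gamma_0(L)$. It is reduced. The Galois representations of the eigenforms give a continuous function ${\bf t}:G_\Q\rightarrow\T'$ with ${\bf t}(\Frob_r)=T_r$. By the Chebotarev theorem the operators with $r\notin T$ already generate $\T'$. A polynomial in them that vanishes in $\T'$ kills $H^1(\cY_{L,\overline\Q},\cF)$ modulo torsion, so $p^c$ times it kills $W(L)$. After decreasing $a$ by a constant we therefore get a homomorphism $\theta:\T'\rightarrow\cO/p^a$ with the required values for $r\notin T$. By continuity $\theta\circ{\bf t}=\tr\rho_a$ on all of $G_\Q$, so it has the required values for all $r\nmid pN_n$.

As $L$ is squarefree, the two characters of any Eisenstein eigenform of this level have conductors dividing $M$. So the Eisenstein traces $t_1,\ldots,t_h$ come from a finite list independent of $n$. Fix $g_i$ with $\tr\rho(g_i)\neq t_i(g_i)$. The element $\prod_i({\bf t}(g_i)-t_i(g_i))$ annihilates the kernel of $\T'\rightarrow\T_n\otimes\cO$, and $\theta$ sends it to the reduction of a fixed non-zero number. So $\theta$ factors through $\T_n\otimes\cO$ after one more bounded decrease of $a$.

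For general $n$ we may assume $n>c(1+s_n)$ with $c$ large. Two consecutive terms of the sequence $N_n,N_{n-2m},\ldots,N_{n-2m(s_n+1)}$ are equal. So the case just treated applies to some $n'$ with $n-2ms_n\leq n'\leq n$. We compose with the natural map $\T_n\rightarrow\T_{n'}$.\done

\subsection*{$\rho$ is modular}

\noindent{\bf Proof of Theorem 2(ii):} Let $q\nmid pN_n$ ramify in $\rho$, and put
$$B=T_q^2-\langle q\rangle q^{k-2}(q+1)^2\in\T_n.$$
By (\ref{trace}), the homomorphism of part (i) sends $B$ to 0. On the other hand, Deligne's bound says that each eigenvalue of $T_q^2$ has absolute value at most $4q^{k-1}$, which is less than $q^{k-2}(q+1)^2$. So the eigenvalues of $B$ are non-zero, and of absolute value at most $5q^k$.

The operator $B$ is semisimple, and its minimal polynomial $P$ lies in $\Z[X]$. Thus $P(0)$ is a non-zero integer divisible by $p^a$, and
\begin{equation}\label{liouville}
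(n-c(1+s_n))\log p\leq\deg P\cdot\log(5q^k).
\end{equation}
This also holds trivially when the left side is not positive.

To bound $\deg P$, write $g(L)$ for the dimension of $S_k(\Gamma_1(M)\cap\Gamma_0(L))$. If $L$ is squarefree and prime to $M$, with $s$ prime factors, the dimension formula gives
$$g(L)=C\prod_{\ell\mid L}(\ell+1)+O(2^s),$$
with constants depending only on $k$ and $M$. The number of distinct eigensystems is at most the sum, over $d\mid L$, of the dimensions of the $d$-new subspaces at level $\Gamma_1(M)\cap\Gamma_0(d)$. By Atkin--Lehner theory this sum is
$$\sum_{d\mid L}\mu(L/d)g(d)=CL+O(3^s)=O(L).$$
Taking $L=N_n/N_2$ we get $\deg P\leq cN_n$. Since $s_n\leq N_n$, (\ref{liouville}) gives $n\leq cN_n\log q$.\done

\noindent{\bf Proof of Theorem 1:} We show that our standing assumption of infinite ramification contradicts the growth hypothesis. There are infinitely many $n$ for which the largest prime factor $q$ of $N_{n+1}$ does not divide $N_n$. For these, Theorem 2(ii) gives
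$$N_{n+1}\geq qN_n\geq\frac{nq}{c\log q}.$$
In particular $N_{n+1}\geq n/c$. The product of the primes up to $q$ is at most $4^q$, so $q\geq c^{-1}\log n$ for large $n$. Hence
$$N_{n+1}\geq\frac{n\log n}{c\log\log n}$$
for infinitely many $n$, which is the contradiction. So $\rho$ is finitely ramified, and (FM) applies.\done

\noindent{\bf Remarks:}

1. Theorem 2(i) has content far beyond the range of Theorem 1. If $\log N_n=o(n\log n)$ then $s_n=o(n)$. So $\rho$ mod $p^{n-o(n)}$ is then modular of weight $k$ at a level involving only $p$ and the primes ramified in $\rho_n$.

2. Irreducibility is needed to force finite ramification. For distinct primes $q_i\neq p$ and $e_i\rightarrow\infty$, the Kummer class of $\prod_iq_i^{p^{e_i}}$ gives an infinitely ramified extension of $1$ by $\varepsilon$. It is crystalline at $p$, and its $N_n$ can grow as slowly as we please.

3. The next proposition limits how far Theorem 1 can be improved. It is the construction of [R1], [K1] and [KLR], with the size of the primes recorded.

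\begin{prop}
Let $p=7$ and let $F(n)\rightarrow\infty$. There is an infinitely ramified surjection $\rho:G_\Q\rightarrow GL_2(\Z_p)$ of determinant $\varepsilon$, Barsotti--Tate at $p$ and semistable elsewhere, with $N_n\leq F(n)$ for infinitely many $n$. Under the generalised Riemann hypothesis one can arrange in addition that $N_n\leq p^{19n}$ for all large $n$.
\end{prop}

\pf Let $\overline\rho$ be the representation on the 7-torsion of $X_0(11)$, which is surjective. Consider finite sets $Q$ of primes $q\nmid77$, $q\not\equiv\pm1$ mod $p$, at which $\overline\rho$ is special. Consider deformations of determinant $\varepsilon$ that are flat at $p$, special at 11 and at $Q$, and unramified elsewhere. By [R] there is a $Q$ for which the Selmer and dual Selmer groups of this problem vanish. There is then a unique such deformation $\rho_Q$ to $\Z_p$, and a unique one to each $\Z/p^n$. The representation $\rho_Q$ is surjective. It is modular by (FM), so by the Ramanujan bound it ramifies at every prime of $Q$.

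Given $n$, choose a new prime $q$ whose Frobenius under $\rho_Q$ mod $p^n$ is ${\rm diag}(2,1)$. Adding $q$ to $Q$ gives Selmer and dual Selmer groups of equal dimension at most 1. If they are non-zero, one more prime $q'$ at which $\rho_Q$ mod $p^n$ is special kills both, as in the proof of Lemma 1 of [K]. The prime $q'$ is given by a Chebotarev condition in the field cut out by $\rho_Q$ mod $p^n$ and the two cocycles. This field has degree at most $p^{4n+6}$ and is unramified outside $77q$ and $Q$. Under the Riemann hypothesis, Th\'eor\`eme 6 of [S] lets us take $q,q'\leq p^{9n}$ once $n$ is large in terms of $Q$. By uniqueness, the enlarged set $Q'$ satisfies $\rho_{Q'}\equiv\rho_Q$ mod $p^n$.

Repeat this to get sets $Q_i$ and increasing integers $n_i$. Take $n_i$ so large that $\rho_{Q_i}$ mod $p^{n_i}$ ramifies at all of $Q_i$, and that $11\prod_{q\in Q_i}q\leq\min(F(n_i),p^{n_i})$. The limit $\rho$ of the $\rho_{Q_i}$ ramifies at every prime of every $Q_i$, and $N_{n_i}\leq F(n_i)$. All its reductions are flat at $p$, so it is Barsotti--Tate. Under the Riemann hypothesis, $N_n\leq p^{19n_i}$ for $n_i<n\leq n_{i+1}$.\done

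So no unbounded growth condition imposed only along a subsequence can suffice. Under the Riemann hypothesis, exponential growth does not suffice either. We have not been able to decide whether $\log N_n=o(n)$, or even polynomial growth of $N_n$, implies modularity. The obstacle is the factor $\deg P$ in (\ref{liouville}).

\section*{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

[A] Allen, P., {\it Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. 165 (2016).

[BLGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

[BLR] Boston, N., Lenstra, H., Ribet, K., {\it Quotients of group rings arising from two-dimensional representations}, C. R. Acad. Sci. Paris 312 (1991).

[C] Carayol, H., {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

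[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's last theorem}, in Current Developments in Mathematics 1995, International Press.

[DR] Deligne, P., Rapoport, M., {\it Les sch\'emas de modules de courbes elliptiques}, in Lecture Notes in Math. 349 (1973).

[FKP] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021).

[J] Jarvis, F., {\it Mazur's principle for totally real fields of odd degree}, Compositio Math. 116 (1999).

[K] Khare, C., {\it Modularity of $p$-adic Galois representations via $p$-adic approximations}, arXiv (2002); J. Th\'eor. Nombres Bordeaux 16 (2004).

[K1] Khare, C., {\it Limits of residually irreducible $p$-adic Galois representations}, Proc. Amer. Math. Soc. 131 (2003).

[KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

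[KRj] Khare, C., Rajan, C. S., {\it The density of ramified primes in semisimple $p$-adic Galois representations}, Int. Math. Res. Notices (2001).

[Ki] Kisin, M., {\it Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

[L] Lazard, M., {\it Groupes analytiques $p$-adiques}, Publ. Math. IHES 26 (1965).

[N] Nekov\'a\v{r}, J., {\it Selmer complexes}, Ast\'erisque 310 (2006).

[O] OpenAI, {\it Fontaine--Mazur modularity at the prime 2}, preprint (2026), {\sf github.com/openai/math}.

[P] Pan, L., {\it The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

[R] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002).

[R1] Ramakrishna, R., {\it Infinitely ramified Galois representations}, Ann. of Math. 151 (2000).

[Sa] Saito, T., {\it Modular forms and $p$-adic Hodge theory}, Invent. Math. 129 (1997).

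[S] Serre, J.-P., {\it Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IHES 54 (1981).

[S1] Serre, J.-P., {\it Sur les repr\'esentations modulaires de degr\'e 2 de ${\rm Gal}(\overline\Q/\Q)$}, Duke Math. J. 54 (1987).

[TW] Taylor, R., Wiles, A., {\it Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995).

[W] Wiles, A., {\it Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995).

[Z] Zhang, X., {\it On the Fontaine--Mazur conjecture for $p=3$}, preprint (2024).

}

\end{document}
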